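\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}^{2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{A generic Tits alternative for triangles of groups\\ and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cuno and Lehnert proved a Tits alternative for colimits of non-spherical triangles of groups. We strengthen its conclusion and determine the angles for which it holds. First, apart from explicit elementary cases, $k$ independent random walks of length $n$ in such a colimit freely generate an undistorted subgroup with probability at least $1-Ck^{2}e^{-cn}$. No condition is imposed on the groups of the triangle or on the moments of the walk. Second, for every spherical triple of angles the Tits alternative fails, even for developable triangles of finite groups with trivial face group.
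\smallskip

\noindent\textbf{MSC 2020 classes:} 20E06 (primary), 20F65, 20E05, 20P05, 20F05.
\end{abstract}

\section{Introduction}

A triangle of groups consists of a face group $G_\emptyset$, edge groups $G_1,G_2,G_3$, vertex groups $G_{12},G_{13},G_{23}$, and compatible embeddings $G_\emptyset\to G_i\to G_{ij}$. Its colimit group $\G$ arises from the free product of the vertex groups by identifying the two copies of each edge group. Gersten and Stallings \cite{St} assigned an angle to each vertex. The triangle is non-spherical if the three angles add up to at most $\pi$.

Call a group \emph{large} if it has a non-abelian free subgroup and \emph{small} if it is virtually solvable. A class of groups satisfies the Tits alternative if each of its members is large or small. Building on work of Howie and Kopteva \cite{HK}, Cuno and Lehnert \cite[Theorems 9 and 10]{CL} proved this alternative for colimits of non-spherical triangles under either of two hypotheses: all seven groups are finitely generated and large or small, or $G_\emptyset$ is and no angle is $0$. When the vertex groups are finite, a later theorem of Osajda and Przytycki \cite{OP} extends the alternative to all subgroups of $\G$. We address two other questions. How typical are the free subgroups? And how much of the curvature hypothesis is needed?

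Random subgroups are known to be free in non-elementary hyperbolic groups \cite{GMO}, in groups acting non-elementarily on hyperbolic spaces or with independent contracting elements \cite{TT,Choi}, and, under a moment condition, in non-virtually solvable linear groups \cite{Aoun}. By the rank rigidity theorem of Ballmann and Brin \cite{BB}, this covers many triangles of finite groups, see \cite{CCKW}. But the complex on which $\G$ acts may be an exotic Euclidean building, and it need not be locally finite. For random walks and the Tits alternative in buildings of type $\widetilde A_2$, see \cite{LLS}.

In Section~\ref{sec:billiards}, we randomise the billiard shots of \cite{CL}. The argument needs neither contracting elements nor a building structure. In Section~\ref{sec:generic}, we deduce our first result.
\begin{itemize}
\item Let $\G$ be the colimit group of any non-spherical triangle of groups. Either $\G$ is an extension of a subgroup of a vertex group by a trivial, infinite dihedral or Euclidean triangle group, or $k$ independent random walks of length $n$ freely generate an undistorted subgroup of $\G$ with probability at least $1-Ck^2e^{-cn}$. See Definition~\ref{def:generic} and Theorem~\ref{thm:generic}.
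\end{itemize}
This contains both theorems of Cuno and Lehnert. The constants do not depend on $k$, so the number of generators may grow exponentially with $n$.

In Section~\ref{sec:spherical}, we turn to spherical triangles. It is known that these can collapse, see \cite{St,Ch,Al}. We show that the alternative fails even without collapse, and for every choice of angles, including $(\pi/2,\pi/3,\pi/5)$.
\begin{itemize}
\item For every spherical triple of angles there is a developable triangle of finite groups with these angles and trivial face group whose colimit group is neither large nor small. See Theorem~\ref{thm:failure}.
\end{itemize}
So the Tits alternative holds for triangles of finite groups with given angles if and only if these angles are non-spherical, and then it holds in the generic form.

\section{Preliminaries}

\subsection{Angles and curvature}

The Gersten-Stallings angle at $G_{ij}$ is $\pi/m_{ij}$, where $2m_{ij}$ is the minimal length of a non-trivial element in the kernel of $G_i\ast_{G_\emptyset}G_j\to G_{ij}$. If the kernel is trivial, then $m_{ij}=\infty$. As in \cite{CL}, we assume $m_{ij}\geq2$. The triangle is \emph{non-degenerate} if all $m_{ij}$ are finite. It is \emph{developable} if the natural homomorphisms $\nu_{ij}:G_{ij}\to\G$ are injective. Non-spherical triangles are developable \cite{St}, and we regard their groups as subgroups of $\G$.

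\subsection{Bridson's complex}\label{sub:complex}

Consider a non-degenerate non-spherical triangle of groups. There is a Euclidean triangle $\Delta$ with sides labelled $1,2,3$ and angles $\pi/n_{ij}$, where the $n_{ij}\leq m_{ij}$ are integers. The group $\G$ acts isometrically on a complete CAT(0) complex $\X$ made of copies $g\Delta$ of $\Delta$, one for each coset $gG_\emptyset$. The triangles $g\Delta$ and $g'\Delta$ share their side with label $i$ if and only if $g^{-1}g'\in G_i$. Thus an edge with label $i$ lies in $|G_i:G_\emptyset|\geq2$ triangles. For all this, see \cite[Section 4.1 and Appendix]{CL}.

We use the following standard facts \cite[Chapters I.7, II.1, II.5]{BH}. The link of a point is a metric graph of girth at least $2\pi$, and a small ball about the point is a ball in the Euclidean cone over the link. The angle $\angle_x(y,z)$ is the minimum of $\pi$ and the distance in the link between the directions to $y$ and $z$. Angles are at most their comparison angles, so the angle sum of a triangle is at most $\pi$. Geodesics vary continuously with their endpoints. Finally, the law of cosines gives
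\begin{equation}\label{eq:cos}
d(y,z)\geq d(x,z)-d(x,y)\cos\angle_x(y,z).
\end{equation}

Tile $\E$ by the images of $\Delta$ under its reflection group. Consider a segment in $\E$ that avoids the vertices, begins and ends inside tiles, and crosses edges with labels $i_1,\dots,i_L$. Let $h_t\in G_{i_t}\setminus G_\emptyset$. Copying the successive pieces of the segment into $\Delta,h_1\Delta,\dots,h_1\cdots h_L\Delta$ yields a geodesic in $\X$, see \cite[proof of Theorem 7]{CL}. We call it the \emph{lift} determined by $h_1,\dots,h_L$.

\section{Random billiards}\label{sec:billiards}

We keep the setting of Section~\ref{sub:complex}. A label $i$, and every edge carrying it, is \emph{thick} if $|G_i:G_\emptyset|\geq3$. Throughout this section we assume that some label is thick. Geodesics that branch at random go back to Ballmann and Brin \cite{BB}. Lemma~\ref{lem:transport} is modelled on the nesting of Weyl cones in Euclidean buildings, as used by Kapovich, Leeb and Porti \cite{KLP}.

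\subsection{Sectors}

Call a line through the origin of $\mathbb R^2$ \emph{singular} if it is parallel to a thick edge of the tiling. The singular lines are permuted by the linear part of the reflection group, which is irreducible and contains the reflections in these lines. So there are $r\geq2$ of them, and they cut the unit circle into $2r$ arcs of length
\[
\theta:=\pi/r\leq\pi/2 .
\]
A direction in a triangle $g\Delta$ of $\X$ is \emph{singular} if its copy in $\Delta\subseteq\E$ is parallel to a singular line. Otherwise it is \emph{regular}.

Links in $\X$ have no leaves. Their branch points are directions of thick edges and hence singular. Moreover, a path in a link without backtracking unfolds into the unit circle, respecting singularity. Therefore the regular directions in each link form disjoint open arcs of length $\theta$ without branch points.

\begin{definition}[``sector'']
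The closures of these arcs are called sectors. For a regular direction $\xi$, let $[\xi]$ be the sector containing it. For a singular one, let $[\xi]:=\{\xi\}$.
\end{definition}

Note that the distance between two singular directions in a link is a multiple of $\theta$ or infinite.

\begin{lemma}\label{lem:transport}
Let $x,y,z\in\X$ with $y\neq x\neq z$. Suppose that the direction from $x$ to $y$ lies in a sector $\sigma$, and that the direction from $x$ to $z$ has distance at least $\pi-\theta$ from $\sigma$. Then $y\neq z$, and the directions from $y$ to $x$ and to $z$ lie in a common sector.
\end{lemma}

\begin{proof}
Let $c:[0,T]\to\X$ be the geodesic from $x$ to $y$. It misses $z$, as $\angle_x(y,z)>0$. At $c(t)$, denote the forward and backward directions by $c^+(t)$ and $c^-(t)$, and the direction to $z$ by $\zeta(t)$. Consider the following conditions:
\begin{itemize}
\item[$(H_t)$] $\zeta(t)$ has distance at least $\pi-\theta$ from $[c^+(t)]$;
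\item[$(I_t)$] $\zeta(t)$ and $c^-(t)$ lie in a common sector.
\end{itemize}
We are given $(H_0)$ and want $(I_T)$. This follows from three observations, applied to the supremum of all $t$ such that $(I_s)$ holds for $0<s\leq t$.
\begin{enumerate}
\item \textbf{$(I_t)$ implies $(H_t)$ for $t<T$.} Let $\tau$ be the common sector. The directions $c^\pm(t)$ are at least $\pi$ apart. All points of $\tau$ are within $\theta$ of $c^-(t)$, and all points of $[c^+(t)]$ are at distance less than $\theta$ from $c^+(t)$. So the distance between $\tau$ and $[c^+(t)]$ exceeds $\pi-2\theta$. Being a multiple of $\theta$ or infinite, it is at least $\pi-\theta$.

\item \textbf{$(H_t)$ implies $(I_s)$ for all $s>t$ close to $t$.} Put $p:=c(t)$ and $q:=c(s)$. The angle sum gives $\angle_q(p,z)\leq\theta$. If $c^+(t)$ is singular, then so is $c^-(s)$, and $(I_s)$ follows.

Otherwise, let $C$ be a small cone at $p$ over $[c^+(t)]$ that misses $z$. It is a convex Euclidean sector of angle $\theta$, and its interior is open in $\X$ and contains $q$. The geodesic $[q,z]$ begins as a straight segment in $C$, at angle at most $\pi/2$ to $[q,p]$. If $q$ is close enough to $p$, this segment reaches one of the two bounding radii, at a point $p'$. If $p'=p$, we are done. If not, $(H_t)$ gives $\angle_p(p',z)\geq\pi-\theta$. Hence $\angle_{p'}(p,z)\leq\theta$, and so $\angle_{p'}(p,q)\geq\pi-\theta$. Thus the vector from $p'$ to $q$ is parallel to a direction in $[c^+(t)]$, as is the vector from $p$ to $q$. This is $(I_s)$.

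\item \textbf{If $(I_s)$ holds for all $s<t$ close to $t$, then so does $(I_t)$.} If $c^-(t)$ is singular, then $(H_s)$ and the angle sum show that $\zeta(t)$ is within $\theta$ of $c^-(t)$, which suffices. Otherwise, let $C$ be a small cone at $c(t)$ over $[c^-(t)]$ that misses $z$. By $(I_s)$, the geodesic $[c(s),z]$ starts parallel to a direction in $[c^-(t)]$. So it stays in $C$ until it reaches the circular boundary of $C$. Letting $s\to t$, we obtain $\zeta(t)\in[c^-(t)]$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Statement and proof of the random billiards theorem}

Fix a point $o$ in the interior of $\Delta$. For every label $i$ choose $g_i\in G_i\setminus G_\emptyset$, and for every thick label choose also $\widetilde g_i\in G_i\setminus(G_\emptyset\cup g_iG_\emptyset)$. Let $\G_0$ be the subgroup generated by these elements.

\begin{theorem}\label{thm:billiards}
Let $\sigma$ be a sector at $o$, and let $U$ be the set of points $z\neq o$ whose direction from $o$ lies in the interior of $\sigma$. For every $\varepsilon>0$ there is a finitely supported probability measure $\eta$ on $\G_0$ such that
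\[
\eta\{u:u^{-1}z\in U\}\geq1-\varepsilon\qquad\text{for all }z\in\X .
\]
\end{theorem}

\begin{proof}
Choose a unit vector $b$ in the interior of $\sigma$ such that the ray in $\E$ from $o$ in direction $b$ avoids all vertices and is not parallel to any translation in the reflection group. This excludes only countably many vectors. The ray is dense in the quotient torus, so it crosses infinitely many thick edges parallel to each singular line. Given $N$, reverse a long initial segment of the ray. We obtain a segment ending at $o$ which consists of $N$ \emph{rounds}, followed by a final piece inside $\Delta$, such that each round crosses a thick edge parallel to each singular line.

Let $i_1,\dots,i_L$ be the labels crossed. If $i_t$ is thick, let $h_t$ be $g_{i_t}$ or $\widetilde g_{i_t}$, according to independent fair coins. Otherwise let $h_t:=g_{i_t}$. Let $\eta$ be the law of $u:=h_1\cdots h_L$, and let $c$ be the corresponding lift. It ends at $uo$.

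Fix $z$. Identify each triangle traversed by $c$ with its tile. When $c(t)$ is inside a triangle, the backward direction becomes $b$, and the direction to $z$ becomes a unit vector $\zeta(t)$. Let $\kappa(t)\in\{0,\dots,r\}$ be the number of singular lines that strictly separate $\zeta(t)$ from $b$. Thus $\kappa(t)=0$ means $\zeta(t)\in\sigma$. If $c$ runs through $z$, then $\zeta$ jumps from $-b$ to $b$ and stays there, and $\kappa$ drops to $0$. Apart from this, $\zeta$ behaves as follows.
\begin{enumerate}
\item \textbf{Inside a triangle, $\zeta$ moves monotonically towards $b$.} It is continuous, and the angle sum of the triangle $z,c(t),c(t')$ shows that its angle with $b$ does not increase. If this angle lies in $(0,\pi)$, it decreases strictly. Indeed, otherwise the comparison angles at $c(t)$ and $c(t')$ would be positive with sum $\pi$, which is impossible. In particular, the set of separating lines can only shrink.

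\item \textbf{At an edge, $\zeta$ is unchanged or $\kappa$ drops.} Let $c$ cross the edge $e$ at $x$, from the triangle $D^-$ to the triangle $D^+$. A neighbourhood of $x$ is a union of half-discs glued along $e$, and the geodesics $[c(t),z]$ converge to $[x,z]$ as $c(t)\to x$. So, if $[x,z]$ starts in $D^-\cup D^+$, the two one-sided limits of $\zeta$ agree.

If $[x,z]$ starts in the interior of a third triangle, then $e$ is thick and $\zeta$ points towards $e$ from both sides. In this case the singular line parallel to $e$ strictly separates the old $\zeta$ from $b$, and the new $\zeta$ is the mirror image of the old one in this line. Take the arc from $b$ to the old $\zeta$ and reflect the part beyond the line. The resulting path joins $b$ to the new $\zeta$ and crosses one singular line fewer. So $\kappa$ drops.

\item \textbf{If $\kappa>0$ at the start of a round, it drops during the round with conditional probability at least $1/2$.} Pick a separating line, and the first thick edge $e$ of the round parallel to it. If $\kappa$ has not dropped when $c$ reaches $e$, the line still separates. Then $[x,z]$ starts in the interior of a triangle other than $D^-$, and this triangle is determined by the earlier coins. The next coin selects $D^+$ from two distinct triangles. So, with probability at least $1/2$, we are in the second case of step 2.
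\end{enumerate}
Hence the probability that $\kappa>0$ after all rounds is at most the probability of fewer than $r$ heads in $N$ fair tosses. For large $N$ this is at most $\varepsilon$, whatever $z$ is. If $\kappa=0$ after all rounds, then by step 1 the final piece brings $\zeta$ into the interior of $\sigma$. This means that $u^{-1}z\in U$.
\end{proof}

\section{Generic Tits alternative}\label{sec:generic}

\begin{definition}[``generically free'']\label{def:generic}
A group $G$ is generically free if it has a finitely generated subgroup $G_0$ with the following property. Let $\mu$ be a discrete probability measure on $G$ whose support generates a semigroup containing $G_0$. Then there are $C,c>0$ such that for all $k,n\geq1$, with probability at least $1-Ck^2e^{-cn}$, independent elements $w_1,\dots,w_k$ of law $\mu^{\ast n}$ freely generate a subgroup that is undistorted in every finitely generated subgroup of $G$ containing it.
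\end{definition}

In particular, the definition applies to every $\mu$ whose support generates $G$ as a semigroup. Exponential decay in $n$ is best possible, since $w_1=w_2$ has probability at least $\mu(g)^{2n}$ for every $g$.

\subsection{A ping-pong criterion}

\begin{definition}[``table'']
Let $G$ act isometrically on a metric space $Z$ with base point $o$, and let $G_0\leq G$ be finitely generated. A table consists of subsets $U^\alpha\subseteq\widehat U^\alpha\subseteq Z$, for $\alpha\in\{+,-\}$, with the following properties.
\begin{itemize}
\item[\textup{(T1)}] If $go\in U^\alpha$ and $g^{-1}o\in U^\beta$, then $g\widehat U^{-\beta}\subseteq\widehat U^\alpha$. Moreover, there is $c(g)>0$ with $d(o,gz)\geq d(o,z)+c(g)$ for all $z\in\widehat U^{-\beta}$.
\item[\textup{(T2)}] For each $\alpha$ and $\varepsilon>0$ there is a finitely supported probability measure $\eta$ on $G_0$ with $\eta\{u:u^{-1}z\in U^\alpha\}\geq1-\varepsilon$ for all $z\in Z$.
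\end{itemize}
\end{definition}

\begin{proposition}\label{prop:table}
A group with a table is generically free.
\end{proposition}

The splitting of the measure in step 1 below is taken from Gou\"ezel \cite{Go}. We replace his pivotal times by a counting argument.

\begin{proof}
Let $P:=\{g\in G:go,\,g^{-1}o\in U^+\}$, a symmetric set. By (T2) there is $a\in G_0$ with $ao,\,a^{-1}o\in U^-$: take $a=u^{-1}v$ for suitable $u,v$ in the support of a measure for $\alpha=-$ and $\varepsilon<1/2$. By (T1), every $p\in P$ maps $\widehat U^-$ into $\widehat U^+$, and $a^{\pm1}$ maps $\widehat U^+$ into $\widehat U^-$. Hence
\begin{equation}\label{eq:chain}
d\big(o,\;p_1a^{\pm1}p_2a^{\pm1}\cdots a^{\pm1}p_j\,o\big)\geq c(p_1)+\dots+c(p_{j-1})\qquad\text{for }p_1,\dots,p_j\in P .
\end{equation}
Fix $\varepsilon:=4^{-120}$. If at most $N$ events are revealed successively, each with conditional probability at most $\varepsilon$, then
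\begin{equation}\label{eq:count}
\mathbb P(\text{at least $N/120$ of them occur})\leq2^N\varepsilon^{N/120}=2^{-N}.
\end{equation}
\begin{enumerate}
\item \textbf{Inserting markers.} For $g\in G_0$ choose $n(g)\geq1$ with $\mu^{\ast n(g)}(g)>0$, and put $\ell:=n(1)$. Take a measure from (T2) for $\alpha=+$ with error $\varepsilon/(2\ell^2)$. Condition it on a set of mass at least $\ell^{-2}$ on which $n(u)$ and $n(u^{-1})$ are constant modulo $\ell$. The resulting measure $\eta$ has error at most $\varepsilon/2$. For independent $u,v$ of law $\eta$, apply (T2) to $u$ with $z=yvo$ and to $v$ with $z=y^{-1}uo$. This gives
\begin{equation}\label{eq:link}
\mathbb P(u^{-1}yv\notin P)\leq\varepsilon\qquad\text{for every }y\in G .
\end{equation}
The finitely many elements $uav^{-1}$ all lie in the support of a single power $\mu^{\ast n_0}$. So a block of $n_0$ steps of the walk can be sampled as follows: with some probability $\delta>0$ it is $uav^{-1}$, and otherwise it has some other law.

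Put $M:=\lfloor\delta n/(6n_0)\rfloor$ and $N:=3M$. We may assume that $n$ is large. Except with probability exponentially small in $n$, a given walk has at least $N$ blocks of the first kind. Condition on everything but the first $N$ such blocks of each walk. Then each $w_i$ has the form
\[
x_0\,(u_1av_1^{-1})\,x_1\cdots x_{N-1}\,(u_Nav_N^{-1})\,x_N ,
\]
where the $x_t$ are fixed and the $u_t,v_t$ of all the walks are independent of law $\eta$. Call the displayed letters $a$ \emph{markers}. The inverse $w_i^{-1}$ has the same form, with markers $a^{-1}$. In a product of such words, two markers are \emph{linked} if the product strictly between them lies in $P$.

\item \textbf{Links within one word.} The product between the markers $t<t'$ of $w_i$ is $v_t^{-1}yu_{t'}$, where $y$ depends only on the blocks strictly between them. The pairs with a given sum $t+t'$ are nested, so we can reveal them from the inside out. By \eqref{eq:link} and \eqref{eq:count}, except with probability $2N2^{-N}$, each of the fewer than $2N$ sums contributes fewer than $N/120$ unlinked pairs. Then there are fewer than $N^2/60=0.15M^2$ unlinked pairs in all.

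Call a marker in the first or last third \emph{reliable} if it is linked to more than half of the markers in the middle third. Fewer than $0.3M$ markers in these two thirds are unreliable. Given a reliable marker in the first third and one in the last third, some middle marker is linked to both. Since $P$ is symmetric, the same holds for $w_i^{-1}$.

\item \textbf{Links across a junction.} Let $ff'$ be a reduced word of length two in the symbols $w_i^{\pm1}$. For $t=1,\dots,M$, consider the $t$-th marker from the right in $f$ and the $t$-th marker from the left in $f'$. The product between them is $v^{-1}yu$ for two distinct variables $u,v$ that occur neither in $y$ nor for smaller $t$. This includes the case $f=f'$. So, except with probability $2^{-N}$, fewer than $M/40$ of these pairs are unlinked. As $0.3+0.3+1/40<1$, one of the pairs is linked and consists of reliable markers.
\end{enumerate}
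There are $k$ words and at most $4k^2$ junctions, so the total exceptional probability is at most $Ck^2e^{-cn}$. Outside the exceptional event, let $f_1\cdots f_L$ be a reduced word in the $w_i^{\pm1}$ with $L\geq2$. Select a pair as in step 3 at each junction. In each of $f_2,\dots,f_{L-1}$, select a middle marker linked to the two markers already selected there. This gives
\[
f_1\cdots f_L=g\cdot p_1a^{\pm1}p_2\cdots a^{\pm1}p_j\cdot g'\qquad\text{with }j\geq L-1,
\]
where $g,g'$ and $p_1,\dots,p_j\in P$ range over a finite set independent of the word. By \eqref{eq:chain}, the distance $d(o,f_1\cdots f_Lo)$ grows at least linearly in $L$. So the homomorphism from the free group of rank $k$ has finite, hence trivial, kernel. Its image is undistorted, because orbit maps of finitely generated groups are Lipschitz.
\end{proof}

\begin{lemma}\label{lem:tables}
A group $G$ has a table in each of the following cases.
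\begin{enumerate}
\item $G$ is the colimit group of a non-degenerate non-spherical triangle of groups with a thick label.
\item $G=G'\ast_AG''$ with $|G':A|\geq3$ and $|G'':A|\geq2$.
\item $G$ maps onto a cocompact hyperbolic triangle group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma^+,\sigma^-$ be antipodal sectors at $o\in\X$. Their distance is $\pi-\theta$. Let $\widehat U^\alpha$ and $U^\alpha$ consist of the points $z\neq o$ whose direction from $o$ lies in $\sigma^\alpha$ and in its interior, respectively. Then (T2) is Theorem~\ref{thm:billiards}.

For (T1), let $z\in\widehat U^{-\beta}$ and apply Lemma~\ref{lem:transport} to the points $go,o,gz$ and the sector $g\sigma^\beta$. The only sector containing the direction from $o$ to $go$ is $\sigma^\alpha$, so $gz\in\widehat U^\alpha$. The direction from $go$ to $o$ is interior to $g\sigma^\beta$. Hence $\angle_{go}(o,gz)$ exceeds $\pi/2$ by an amount bounded below in terms of $g$, and \eqref{eq:cos} provides $c(g)$.

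(2) Let $o$ be the midpoint of the base edge of the Bass-Serre tree, and let $U^\pm=\widehat U^\pm$ be the two components of its complement. Then (T1) is clear. Choose $g_1,g_2\in G'$ in distinct non-trivial cosets of $A$, and $h\in G''\setminus A$. The $2^n$ elements $g_{i_1}hg_{i_2}h\cdots g_{i_n}h$ carry the complement of one of the sets $U^\pm$ to pairwise disjoint half-trees. Without the last letter $h$, they do the same for the other one. The uniform measures on these elements prove (T2).

(3) Let $G$ act on $\mathbb H^2$, and let $e$ be a unit vector at $o$. Let $\widehat U^\pm$ consist of the points $z\neq o$ whose direction is within $\pi/4$ of $\pm e$. Let $U^\pm$ consist of the points with $d(o,z)>D$ whose direction is within $\pi/8$ of $\pm e$. In (T1) we have $\angle_{go}(o,gz)\geq5\pi/8$, which provides $c(g)$. For large $D$ it also forces $\angle_o(go,gz)<\pi/8$, so that $gz\in\widehat U^\alpha$.

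Some hyperbolic element has its repelling point in the interior of the ideal arc of $U^\alpha$. Its powers shrink the complement of $U^\alpha$ to its attracting point, whose orbit is infinite. So this complement has arbitrarily many disjoint translates. This proves (T2), with $G_0$ generated by lifts of the three reflections.
\end{proof}

\subsection{Statement and proof of the generic Tits alternative}

\begin{theorem}\label{thm:generic}
For the colimit group $\G$ of a non-spherical triangle of groups, at least one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $\G$ is generically free.
\item[\textup{(b)}] $\G$ has a normal subgroup $N$, contained in a vertex group, such that $\G/N$ is trivial, infinite dihedral, or a Euclidean triangle group.
\end{itemize}
If the triangle is non-degenerate, then in \textup{(b)} we may take $N=G_\emptyset$, with $\G/N$ a Euclidean triangle group.
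\end{theorem}

\begin{proof}
By Proposition~\ref{prop:table}, each case of Lemma~\ref{lem:tables} implies (a). As in \cite{CL}, we use the splitting
\[
\G=G_{23}\ast_AY,\qquad A:=\langle G_2,G_3\rangle,\qquad Y:=\langle G_{12},G_{13}\rangle .
\]

First, let the triangle be non-degenerate. If some label is thick, then (a) holds. So assume $|G_i:G_\emptyset|=2$ for all $i$. Suppose that some vertex group is not generated by its edge groups, say $G_{23}\neq A$. Since $|Y:A|\geq3$ by \cite[proof of Theorem 8 and Appendix]{CL}, we get (a). Otherwise $G_\emptyset$ is normal in $\G$, and $G_{ij}/G_\emptyset$ is dihedral of order $2m_{ij}$. So $\G/G_\emptyset$ is the triangle group with angles $\pi/m_{ij}$. If it is hyperbolic we get (a), and if it is Euclidean we get (b).

Second, let the triangle be degenerate, say $m_{23}=\infty$. If $Y=A$, then $\G=G_{23}$. If $G_{23}=A$, then $\G=G_{12}\ast_{G_1}G_{13}$. Hence $\G$ is a vertex group, or a non-trivial amalgamated free product over a subgroup $N$ of a vertex group. In the latter case, either one of the two indices is at least $3$ and (a) holds, or both are $2$ and $N$ is normal with infinite dihedral quotient.
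\end{proof}

\begin{corollary}\label{cor:tits}
The group $\G$ is large or small if every vertex group is. For a non-degenerate triangle, it suffices that $G_\emptyset$ is large or small.
\end{corollary}

\begin{proof}
In case (a), $\G$ is large. In case (b), either $\G$ contains a large subgroup, or $N$ is small. In the second case, the largest solvable normal subgroup $N_0$ of $N$ is normal in $\G$. The centraliser of the finite group $N/N_0$ in $\G/N_0$ has finite index and is a central extension of a virtually abelian group. So $\G$ is small.
\end{proof}

\section{Spherical triangles of groups}\label{sec:spherical}

We first construct colimits of triangles of finite groups that are neither large nor small, ignoring the angles. Then we show that any spherical angles can be imposed at the cost of a finite direct factor.

\begin{definition}[``triangular'']
A group $H$ is triangular if it has subgroups $H_1,H_2,H_3$ such that the groups $H_{ij}:=\langle H_i,H_j\rangle$ are finite and $H$ is the colimit of the triangle they form with trivial face group. No condition is imposed on the intersections $H_i\cap H_j$.
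\end{definition}

\subsection{A supply of triangular groups}

We use the following theorem \cite[Theorem A]{BHMS}: a subgroup of a finite direct product of finitely presented groups is finitely presented if it surjects onto every pair of factors. Groups of labelled transpositions like those in the next proof were studied by Rowen, Teicher and Vishne \cite{RTV}, see also \cite{Li}.

\begin{proposition}\label{prop:supply}
For every finitely presented group $L$ there is a triangular group that is large, small or amenable if and only if $L$ has the same property.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item \textbf{A group presented by finite subgroups.} Regard $L\wr\Sym(3)$ as a group of monomial matrices. For $\{a,b,c\}=\{1,2,3\}$ and $x\in L$, let $t_{ab}(x)=t_{ba}(x^{-1})$ be the matrix with entries $x$, $x^{-1}$, $1$ in the positions $(a,b)$, $(b,a)$, $(c,c)$. These matrices generate a subgroup $\bar E$ and satisfy
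\begin{equation}\label{eq:transp}
t_{ab}(x)^2=1,\qquad t_{ab}(x)\,t_{bc}(y)\,t_{ab}(x)=t_{ac}(xy).
\end{equation}
The diagonal subgroup of $\bar E$ has finite index and contains all permutations of $(x,x^{-1},1)$. It therefore surjects onto each pair of factors of $L^3$, and $\bar E$ is finitely presented.

Let $\widehat E$ be the abstract group defined by these generators and \eqref{eq:transp}. In $\widehat E$, the conjugate of a generator by a generator is again a generator. This is \eqref{eq:transp} for different index pairs, and for equal pairs it follows by writing $t_{ab}(y)=t_{ac}(y)t_{cb}(1)t_{ac}(y)$. As the generators have distinct images in $\bar E$, the kernel of $\widehat E\to\bar E$ is central.

Fix a word metric on $L$. Let $E_n$ be defined by the generators $t_{ab}(x)$ with $|x|\leq n$ and the relations \eqref{eq:transp} among them. By induction on $|x|$, each $E_n$ is generated by the finite set $T_0$ of generators with $|x|\leq1$. The group $\widehat E$ is the direct limit of the $E_n$. Finitely many relators define $\bar E$ on $T_0$, and they commute with $T_0$ in $\widehat E$, hence in some $E:=E_n$. So $E$ is a central extension of $\bar E$. Thus $E$ is large, small or amenable exactly when $L$ is.

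The three generators in a relation of the second kind generate a quotient of $\Sym(3)$ in $E$. Hence $E$ has a finite generating set $T=\bigcup_{\lambda\in\Lambda}T_\lambda$, with $\Lambda$ finite, such that each $E_\lambda:=\langle T_\lambda\rangle$ is finite and the relations of the $E_\lambda$ define $E$.

\item \textbf{A wreath product of $E$ is triangular.} Let $\Theta:=T\times\Lambda$ and $H:=E\wr\Sym(\Theta)$. Write $t_\omega$ for the copy of $t\in T$ in the coordinate $\omega\in\Theta$. Let $H_1,H_2\leq\Sym(\Theta)$ be the groups preserving each row $\{t\}\times\Lambda$ and each column $T\times\{\lambda\}$, respectively. Let $H_3$ be generated by the $t_{(t,\lambda)}$ with $t\in T_\lambda$. Then
\[
H_{12}=\Sym(\Theta),\qquad H_{13}=\prod_t\langle t\rangle\wr\Sym(\Lambda),\qquad H_{23}=\prod_\lambda E_\lambda\wr\Sym(T)
\]
are finite. Let $\widehat H$ be the colimit of this triangle.

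In $\widehat H$, the element $t_{(t,\lambda)}$ commutes with all transpositions within a row or column that fix $(t,\lambda)$. These generate the stabiliser of $(t,\lambda)$ in $\Sym(\Theta)$. So conjugation defines elements $t_\omega\in\widehat H$ for all $\omega\in\Theta$, equivariantly under $\Sym(\Theta)$. By the relations of $H_{13}$, they do not depend on $\lambda$.

For fixed $\omega$, the $t_\omega$ with $t\in T_\lambda$ satisfy the relations of $E_\lambda$: move $\omega$ into the column $\lambda$ and use $H_{23}$. For $\omega\neq\omega'$, the elements $t_\omega$ and $t'_{\omega'}$ commute: by double transitivity it suffices to check one pair $\omega,\omega'$, which can be done in $H_{13}$. We obtain an epimorphism $H\to\widehat H$ whose composite with $\widehat H\to H$ is the identity. So $H$ is triangular. It contains a finite power of $E$ with finite index, which completes the proof.\qedhere
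\end{enumerate}
\end{proof}

\subsection{An auxiliary finite group}

Fix a triangular group $H$ and a spherical triple of angles $\pi/m_{ij}$. After renumbering, $m_{12}=2$, and either $m_{13}=2$, or $m_{13}=3$ and $m_{23}\in\{3,4,5\}$. Let $W=\langle s_1,s_2,s_3\rangle$ be the finite Coxeter group with these labels, and let $W_{ij}:=\langle s_i,s_j\rangle$. With further involutions $t_2,t_3$, put
\[
R_1:=\langle s_1\rangle\times H_1,\qquad R_i:=\langle s_i\rangle\times\langle t_i\rangle\times H_i\quad(i=2,3).
\]

\begin{lemma}\label{lem:R}
There is a finite group $R$ containing $W,R_1,R_2,R_3$, with the copies of each $s_i$ identified, such that:
\begin{itemize}
\item[\textup{(R1)}] every non-empty alternating product of fewer than $2m_{ij}$ non-trivial elements of $R_i$ and $R_j$ is non-trivial;
\item[\textup{(R2)}] $W\cap R_1=\langle s_1\rangle$, $\;R_3\cap R_1s_2R_1=\emptyset$, and $|R:R_1|>4$;
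\item[\textup{(R3)}] the group $\langle R_2,R_3\rangle$ is normally generated by $t_2$.
\end{itemize}
\end{lemma}

We use Jordan's theorem \cite[Theorem 3.3D]{DM}: a primitive group of degree $n$ with a non-trivial element moving at most $d$ points contains $\Alt(n)$ once $n$ is large in terms of $d$. Its use in prime degree follows Wilton \cite{Wi}.

\begin{proof}
Let $\Pi:=R_2\ast_{\langle s_2\rangle}W_{23}\ast_{\langle s_3\rangle}R_3$. Consider a product as in (R1) for $\{i,j\}=\{2,3\}$, and call a factor \emph{big} if it is neither $s_i$ nor $s_j$. Without big factors, the product is non-trivial in $W_{ij}$. If two successive big factors both lie in $R_i$, the word between them is $s_js_i\cdots s_j$, of odd length at most $2m_{ij}-3$. So it lies in $W_{ij}\setminus\langle s_i\rangle$. By the normal form theorem, the product is non-trivial in $\Pi$.

We claim that for every $\ell$ there is an epimorphism $\Pi\to\Sym(n)$, with $n\geq5$ and $t_2$ odd, that kills no non-trivial element of length at most $\ell$ in the generators $R_2\cup R_3$. Being virtually free, $\Pi$ has a finite quotient $F$ that is injective on a much larger ball. Let $\Pi$ act on $F$ by left multiplication, and choose an $R_2$-orbit $O$ at distance more than $\ell$ from $1$. Change the action by letting $\langle t_2\rangle\times H_2$ act trivially on $O$. Let $F_0$ be the new orbit of $1$. It contains a point $y\in O$.

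Add to $F_0$ the $W_{23}$-set $W_{23}/\langle s_3\rangle$, with base point $y_0$, and points $y_1,\dots,y_j$ fixed by $W_{23}$. Let $H_2$ and $H_3$ fix all new points. Multiply the permutations $t_2$ and $t_3$ by
\[
(y\;\,y_0)(s_2y\;\,s_2y_0)(y_1\,y_2)(y_3\,y_4)\cdots\qquad\text{and}\qquad(y_0\,y_1)(y_2\,y_3)\cdots,
\]
respectively. This is a transitive action of $\Pi$ in which elements of length at most $\ell$ move the point $1$ as before. The support of $s_2$ does not depend on $j$, and the parity of $t_2$ changes when $j$ increases by $2$. Both odd classes modulo $4$ contain infinitely many primes. So we can choose $j$ such that the degree $n$ is a large prime and $t_2$ is odd. The action is then primitive, and Jordan's theorem proves the claim.

For large $\ell$, the groups $R_2,R_3,W_{23}$ embed in $\Sym(n)$ with $R_i\cap W_{23}=\langle s_i\rangle$, and (R1) holds there for $\{2,3\}$. So does (R3), as $t_2$ is odd. Now form
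\[
\Pi':=\Sym(n)\ast_{W_{23}}W\ast_{\langle s_1\rangle}R_1 .
\]
Since $W_{1i}\cap W_{23}=\langle s_i\rangle$, the argument of the first paragraph gives (R1) in $\Pi'$ for $\{1,2\}$ and $\{1,3\}$. Normal forms also give (R2). Indeed, an element $\alpha s_2\alpha'$ with $\alpha,\alpha'\in R_1$ lies outside $\Sym(n)\ast_{W_{23}}W$ unless $\alpha,\alpha'\in\langle s_1\rangle$, and then it lies in $W\setminus\langle s_3\rangle$. Let $R$ be a finite quotient of the virtually free group $\Pi'$ that is injective on a sufficiently large finite set.
\end{proof}

\subsection{Statement and proof of the realisation theorem}

\begin{theorem}\label{thm:realise}
Let $H$ be triangular, and let a spherical triple of angles be given. Then there is a finite set $\Omega$ such that $\Sym(\Omega)\times H$ is the colimit group of a developable triangle of finite groups with trivial face group and exactly these angles.
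\end{theorem}

The idea is to use edge groups that are too small to produce short relations. The Coxeter sphere of $W$ then forces one additional identification between two vertex groups, and this one suffices to identify a whole symmetric group.

\begin{proof}
Let $K:=|R:R_1|$, let $p>K^2+K$ be a large prime, and put $V:=\mathbb F_p^2$ and $\Omega:=R\times V$. We call $\{\rho\}\times V$ the \emph{fibre} $\rho$. Embed $R$ in $\Sym(\Omega)$ by $g(\rho,v):=(\rho g^{-1},v)$. Let $\tau_\rho(v)$ be the permutation that translates the fibre $\rho$ by $v$ and fixes the rest. Then $g\tau_\rho(v)g^{-1}=\tau_{\rho g^{-1}}(v)$.
\begin{enumerate}
\item \textbf{Slopes.} Choose distinct points $z_f\in V$, for $f\in W/W_{23}$, such that distinct pairs of them span lines of distinct slopes. This is possible for large $p$. For $w\in W$ put
\[
d(w):=z_{ws_1W_{23}}-z_{wW_{23}}\neq0 .
\]
Give the coset $wR_1$ the slope of $d(w)$. This is well defined, because $W\cap R_1=\langle s_1\rangle$ and $d(ws_1)=-d(w)$. Give the other cosets in $R/R_1$ new and pairwise distinct slopes. Let $\ell_0\subseteq V$ be a line of yet another slope.

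Suppose $m_{13}=3$. Then $W/W_{23}$ is the vertex set of a tetrahedron, octahedron or icosahedron, and the stabiliser of the edge $\{W_{23},s_1W_{23}\}$ is $W_{12}$. So distinct cosets of equal slope have the form $wR_1$ and $ws_2R_1$. By (R1) and (R2), no $c\in R_3\setminus\{1\}$ lies in $R_1\cup R_1s_2R_1$. Hence
\begin{equation}\label{eq:slopes}
\rho R_1\text{ and }\rho cR_1\text{ have distinct slopes for all }\rho\in R,\ c\in R_3\setminus\{1\}.
\end{equation}

\item \textbf{Blocks.} Consider the $(K-1)p$ pairs $\lambda=(\rho_\lambda R_1,\ell_\lambda)$ consisting of a coset other than $R_1$ and a line of its slope. Here $\rho_\lambda$ is a representative depending only on the coset. We choose distinct \emph{anchors} $v_\lambda\in V\setminus\ell_0$ such that
\begin{equation}\label{eq:anchors}
\text{there are no }\lambda,\lambda'\text{, equal or not, with }v_\lambda\in\ell_{\lambda'}\text{ and }v_{\lambda'}\in\ell_\lambda .
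\end{equation}
To do so, choose them successively in the union $V_0$ of $K$ lines parallel to $\ell_0$ and distinct from it. Each $\ell_\lambda$ meets $V_0$ in $K$ points. We must avoid the earlier anchors, the line $\ell_\lambda$, and the at most $K$ lines $\ell_{\lambda'}$ whose anchors lie on $\ell_\lambda$. This excludes at most $(K-1)p+K+K^2<Kp$ points of $V_0$.

The \emph{blocks} are the pairwise disjoint sets
\[
B_0:=R_1\times\ell_0,\qquad B_{\lambda,\alpha}:=\big(\{\rho_\lambda\alpha\}\times\ell_\lambda\big)\cup\{(\alpha,v_\lambda)\}\quad(\alpha\in R_1).
\]
Let $Y\leq\Sym(\Omega)$ be the product of their symmetric groups. The group $R_1$ permutes the blocks and so normalises $Y$. An element of $Y$ sends a point of a fibre $\rho\notin R_1$ to the same fibre or to a fibre in $R_1$. Since $K>2$, this implies $Y\cap R=\{1\}$.

If $m_{13}=3$ and $c\in R_3\setminus\{1\}$, then
\begin{equation}\label{eq:disjoint}
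Y\cap cYc^{-1}=\{1\}.
\end{equation}
It suffices to show that $|B\cap cB'|\leq1$ for all blocks $B,B'$. The sets of fibres $R_1$ and $R_1c^{-1}$ are disjoint. If $B$ or $B'$ is $B_0$, the claim follows from this and the choice of $\ell_0$. Otherwise, the anchor points of $B$ and $cB'$ lie in different fibres. If the two lines lie in the same fibre, this fibre contains neither anchor point, and the lines meet once by \eqref{eq:slopes}. If they lie in different fibres, two common points would contradict \eqref{eq:anchors}.

\item \textbf{The triangle and its angles.} Let $\pi_i:R_i\to H_i$ be the projections, and extend $\pi_1$ to $YR_1$ by killing $Y$. In $\Sym(\Omega)\times H$, let $G_1$ be the graph of $\pi_1$ on $YR_1$, and let $G_2,G_3$ be the graphs of $\pi_2,\pi_3$. Put $G_\emptyset:=\{1\}$ and $G_{ij}:=\langle G_i,G_j\rangle$. These groups are finite. The triangle is developable, since it consists of subgroups of one group.

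The elements $(s_i,1)\in G_i$ satisfy alternating relations of length $2m_{ij}$. We check in the first coordinate that there are no shorter ones. For $\{2,3\}$ this is (R1). For $j=2,3$ we have $YR_1\cap R_j=R_1\cap R_j=\{1\}$, which rules out length $2$. It remains to exclude, for $m_{13}=3$, a relation
\[
(y\alpha)\,c\,(y'\alpha')\,c'=1\qquad(y,y'\in Y,\ \ \alpha,\alpha'\in R_1,\ \ c,c'\in R_3)
\]
with four non-trivial factors. Put $g:=\alpha c\notin R_1$ and $h:=\alpha c\alpha'c'$. The relation reads $y^{-1}=(gy'g^{-1})h$.

Suppose $h\neq1$. As $K>4$, there is $\rho$ such that neither $\rho$ nor $\rho h^{-1}$ lies in $R_1\cup R_1g^{-1}$. The left side sends the fibre $\rho$ into the fibres $\{\rho\}\cup R_1$. The right side sends it into the fibres $\{\rho h^{-1}\}\cup R_1g^{-1}$. These two sets are disjoint, a contradiction. So $h=1$, and (R1) forces $\alpha=\alpha'=1$. Now \eqref{eq:disjoint} gives $y=1$, again a contradiction. Hence the angles are $\pi/m_{ij}$.

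\item \textbf{The sphere.} Let $\G$ be the colimit group. We identify $\Sym(\Omega)$ with $S:=\Sym(\Omega)\times\{1\}$. The Cayley graph of $W$ tessellates the $2$-sphere, with one $2m_{ij}$-gon for each coset of $W_{ij}$. Put $\widehat w:=\tau_1(z_{wW_{23}})\,w\in S$, and label the edge from $w$ to $w'=ws_i$ by $\widehat w^{\,-1}\widehat{w'}$. The labels along a closed path have product $1$ in $S$. Explicitly, the label is $s_i$ for $i=2,3$, and it is $\tau_w(d(w))\,s_1$ for $i=1$.

If $w\notin\langle s_1\rangle$, then $w\notin R_1$, and $\tau_w(d(w))$ preserves every block, so it lies in $Y$. Thus every edge of type $i$ has its label in $G_i$, except possibly the edge $e$ from $1$ to $s_1$. The label of $e$ is $qs_1$, where $q:=\tau_1(d(1))$.

The two faces containing $e$ show that $qs_1\in G_{12}\cap G_{13}$. The other faces form a disc, and each of them gives a relation in a vertex group, hence in $\G$. The boundary of this disc consists of the two paths from $1$ to $s_1$ around the faces containing $e$. Therefore $\nu_{12}(qs_1)=\nu_{13}(qs_1)$ in $\G$.

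\item \textbf{The colimit.} The elements of $G_{12}\cap G_{13}$ on which $\nu_{12}$ and $\nu_{13}$ agree form a subgroup $N$. It contains $G_1$ and $q$. Hence it contains $Y$ and the conjugates $\tau_\alpha(d(1))$ of $q$, for all $\alpha\in R_1$.

Join two points of $\Omega$ if their transposition lies in $N$. Any two points of a block are joined. Let $v\in\ell_0$ and let $\alpha\neq\alpha'$ be in $R_1$. Conjugating by powers of $\tau_\alpha(d(1))$ shows that $(\alpha',v)$ is joined to all points of $\{\alpha\}\times(v+\mathbb F_p\,d(1))$. Since $d(1)$ is not parallel to $\ell_0$, the whole of $R_1\times V$ lies in one component. Every other point is joined to an anchor point. So the graph is connected, and $S\leq N$.

It follows that $G_{1j}=\Sym(\Omega)\times H_{1j}$ for $j=2,3$. The subgroup $\widehat S:=\nu_{12}(S)=\nu_{13}(S)$ is normalised by the images of $G_{12}$ and $G_{13}$, which generate $\G$. The maps $G_{1j}\to\G/\widehat S$ factor through $H_{1j}$. By (R3), the normal closure of $t_2$ in $G_{23}$ is $\langle R_2,R_3\rangle\times\{1\}$, which is the kernel of $G_{23}\to H_{23}$. As $t_2\in G_2\cap S$, the map $G_{23}\to\G/\widehat S$ factors through $H_{23}$.

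Since $H$ is the colimit of the $H_{ij}$, we obtain a homomorphism $H\to\G/\widehat S$ inverse to the natural one. Also, $\widehat S$ maps isomorphically onto $S$. So $\G\to\Sym(\Omega)\times H$ is an isomorphism.\qedhere
\end{enumerate}
\end{proof}

\subsection{The exact range of the Tits alternative}

\begin{theorem}\label{thm:failure}
For every spherical triple of angles there is a developable triangle of finite groups with these angles and trivial face group whose colimit group is neither large nor small. The colimit group can be chosen to be non-amenable.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:supply} and Theorem~\ref{thm:realise} to a finitely presented non-amenable group $L$ without non-abelian free subgroups. Such a group was constructed by Ol'shanskii and Sapir \cite{OS}.
\end{proof}

Together with Theorem~\ref{thm:generic} and the proof of Corollary~\ref{cor:tits}, this gives the following.

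\begin{corollary}
For integers $k,l,m\geq2$, the following are equivalent.
\begin{enumerate}
\item $1/k+1/l+1/m\leq1$.
\item The colimit group of every triangle of finite groups with angles $\pi/k$, $\pi/l$, $\pi/m$ is generically free or small.
\item The colimit group of every developable triangle of finite groups with these angles and trivial face group is large or small.
\end{enumerate}
\end{corollary}

\begin{remark}
Two questions are not settled here. Theorem~\ref{thm:generic} says nothing about random walks confined to an arbitrary subgroup of $\G$. And in Theorem~\ref{thm:realise}, the intersection $G_{12}\cap G_{13}$ is larger than $G_1$, as in the spherical example of \cite[Section 3.1]{CL}. We do not know whether the Tits alternative still fails for every spherical triple if one also requires $G_{ij}\cap G_{ik}=G_i$ in the colimit group.
\end{remark}

\end{document}
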